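\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Complexity growth, Einstein's equations and a sharp energy bound without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relate the growth of volume complexity to energy in both directions. In a small ball, the full non-linear Einstein equation is equivalent to the statement that the growth rate becomes proportional to the matter energy as the ball is boosted to the speed of light. For an entire asymptotically AdS$_{d+1}$ spacetime with a spin maximal slice, the Einstein equation and the dominant energy condition imply
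\[
\Big|\frac{d\C}{dt}\Big|\le \frac{8\pi}{d-1}\sqrt{M^2-J^2/\ell^2}.
\]
This is Lloyd's bound with the optimal constant, strengthened by angular momentum. It needs no symmetry, stationarity or weak-field approximation, and planar and rotating BTZ black holes saturate it at late times. We also treat scalars of negative mass squared and balls of finite size, including cosmological balls reaching out to the horizon.
\end{abstract}

\section{Introduction}

Quantum information has become a standard language for the dynamics of spacetime. The area formula for entanglement entropy \cite{RT} turns the first law of entanglement into the linearized Einstein equation \cite{FGHMV}. Local entropy balances lead to the non-linear equation \cite{J95,J16}.

The complexity/volume (CV) conjecture adds a second quantity to this dictionary \cite{SS}. It assigns to a state the complexity $\C=V/G_NL$, where $V$ is the volume of a maximal slice and $L$ is a length scale. Following Lloyd \cite{Lloyd}, the growth of complexity is expected to be limited by the energy \cite{Brown}.

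Ge and Wang \cite{GW} combined these ideas. They identified the complexity gained per unit time with the volume deficit of a small geodesic ball, set it proportional to the energy, and obtained the Einstein and Friedmann equations. Their argument leaves two problems. First, the deficit is not a time derivative: in the Einstein static universe it is non-zero although nothing evolves. Second, the relation between growth and energy is postulated and, apart from a sketch for flat cosmologies, is used only in small balls.

Both directions have been studied since. Variations of complexity give the vacuum equation in three dimensions \cite{Czech}, and a boundary first law gives linearized field equations around AdS \cite{PRSW,CPSW}. In the other direction, Barb\'on, Mart\'in-Garc\'ia and Sasieta \cite{BMS} showed that the momentum constraint expresses $\dot\C$ as the infall momentum of matter plus a gravitational remainder, which has no definite sign. Bounds by the energy are known for classes of static black holes \cite{Yang}, and growth bounds are known with planar symmetry \cite{FD}. The closest result is that of Engelhardt and Folkestad \cite{EF}. For spherically symmetric Einstein--Maxwell--scalar solutions with $d\ge3$ obeying the weak energy condition, they proved
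\be\label{EF}
|\dot\C|\le\frac{8\pi M}{d-1}\times
\begin{cases}1,& M\le\hat M,\\ 1+2(M/\hat M)^{1/(d-2)},& M>\hat M,\end{cases}
\ee
where $\hat M$ is near the Hawking--Page mass.

We first compute the actual growth rate of a small ball and find the relation to energy that is equivalent to the non-linear Einstein equation (Result 1). We then remove the restriction to small regions, which is our main result (Result 2). Compared with (\ref{EF}), it needs no symmetry, has no factor growing with the mass, and includes angular momentum. It uses the dominant energy condition in place of the weak one. The proof combines Witten's positive energy argument \cite{Witten} with a shift of the extrinsic curvature used by Chru\'sciel and Tod \cite{CT}. The new observation is that this shift adds exactly the complexity growth rate to Witten's surface term. Finally we treat cosmological balls of finite size (Result 3).

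\section{Quantum complexity and its growth rate}

Spacetime has dimension $d+1\ge3$, and $n=d-1$. Let $\Sigma$ be a smooth maximal spacelike hypersurface with metric $h$, connection $D$, scalar curvature $R$ and future unit normal $u$. Its extrinsic curvature $K(Y,Z)=g(\nabla_Yu,Z)$ is traceless. The Gauss and Codazzi identities, which involve no field equation, read
\be\label{GC}
R-|K|^2=2G_{\mu\nu}u^\mu u^\nu,\qquad D^iK_{ij}=G_{\mu j}u^\mu .
\ee
The matter energy and momentum densities are $\rho=T(u,u)$ and $j=-T(u,\cdot)|_\Sigma$. The dominant energy condition gives $\rho\ge|j|$, and this is all we use of it.

Let $S$ be an edge of $\Sigma$, with outward unit normal $\nu$ in $\Sigma$. We write
\be
H=\tr_S\nabla\nu,\qquad p=\tr_SK=-K(\nu,\nu),\qquad \alpha=K(\nu,\cdot)|_{TS}.
\ee
Since $\tr K=0$, a smooth deformation of $\Sigma$ that moves the edge with velocity $\xi$ changes the volume at the rate
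\be\label{first}
\dot V=\oint_S g(\xi,\nu).
\ee
Throughout, $\dot\C=\dot V/G_NL$ with $L$ held fixed. If several branches of maximal slices compete, our statements apply to each.

A ball of radius $l$ needs a clock on its edge. We take
\be\label{clock}
\xi=\frac{l}{n}\,f\,(Hu-p\nu),\qquad\text{so that}\qquad \dot V=\frac ln\oint_S f\,K(\nu,\nu),
\ee
with a lapse $f\ge0$. The expansion of $S$ along $\xi$ is proportional to $Hp-pH=0$. The area element is therefore preserved, and no volume is gained merely by enlarging the system. For spherical symmetry and $f=1$, $\xi$ is the Kodama vector \cite{Kodama}.

Let $X$ be any vector field on the ball that equals $f\nu$ on $S$. The divergence theorem and (\ref{GC}) give
\be\label{offshell}
\dot V=\frac ln\int_\Sigma\big(G_{\mu\nu}u^\mu X^\nu+K^{ij}D_iX_j\big).
\ee
This is an off-shell, finite-size form of the identity of \cite{BMS}.

\section{The Einstein equation from complexity growth}

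The plan is to evaluate (\ref{offshell}) in a small ball, with $L=l$ as in \cite{GW}, and compare it with the enclosed energy $E=\int_\Sigma\rho$.

Fix a point $o$ and a unit timelike vector $u$ there. A local maximal hypersurface through $o$ with normal $u$ exists. To see this, rescale normal coordinates so that the metric is close to flat on a unit ball. The maximal graph equation linearizes to the Laplace equation, so the implicit function theorem solves it for small affine boundary values. In the flat limit the map from these values to the height and slope at the origin is the identity, so both can be set to zero. Varying the height gives a maximal foliation. Its unit normal is divergence free, so a small ball in a leaf has the largest volume among nearby slices with the same edge.

Take the geodesic ball of radius $l$ about $o$ in this hypersurface, with normal coordinates $x^i$. For a vector $v\perp u$ with $|v|\le1$, choose
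\be
f=1+\frac{v\cdot x}{l},\qquad X=\frac xl+\frac{(l^2-|x|^2)\,v+2(v\cdot x)\,x}{2l^2}.
\ee
By the Gauss lemma $\nu=x/l$, so $X=f\nu$ on $S$. The field $X$ is a conformal Killing vector of $\delta_{ij}$, with $X=O(1)$ and $\partial X=O(1/l)$. Since $h_{ij}-\delta_{ij}=O(l^2)$ and $\partial h=O(l)$, the traceless part of $D_{(i}X_{j)}$ is $O(l)$. The last term of (\ref{offshell}) is therefore subleading. The average of $X$ over the flat ball is $2v/(d+2)$, and we obtain
\be\label{small}
c(u,v)\equiv\lim_{l\to0}\frac{\dot\C}{V}=\frac{\varsigma}{8\pi G_N}\,G_{\mu\nu}u^\mu v^\nu,\qquad \varsigma=\frac{16\pi}{(d-1)(d+2)} .
\ee
In the same limit $E/V\to T(u,u)$.

Because $c(u,0)=0$, the actual growth rate cannot be a non-zero multiple of the energy for every ball and clock unless the energy vanishes. The proportionality survives in a limit. For $|v|=1$ put $u_\beta=u\cosh\beta+v\sinh\beta$ and $v_\beta=u\sinh\beta+v\cosh\beta$.

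\begin{result}
Let $T_{\mu\nu}$ be a conserved symmetric tensor on a connected spacetime. The following are equivalent.
\begin{enumerate}
\item[(i)] $G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G_NT_{\mu\nu}$ for some constant $\Lambda$.
\item[(ii)] $c(u,v)\le\varsigma\,T(u,v)$ for all $o$, $u$ and $v$.
\item[(iii)] The relation $\dot\C=\varsigma E$ holds to leading order for ultrarelativistic balls. That is, for all $o$, $u$ and unit $v$,
\be
\lim_{\beta\to\infty}e^{-2\beta}\big[c(u_\beta,v_\beta)-\varsigma\,T(u_\beta,u_\beta)\big]=0 .
\ee
\end{enumerate}
\end{result}

Since $g(u,v)=0$, (i) and (\ref{small}) give (ii). Applying (ii) to both $v$ and $-v$ shows that it is an equality. Both $e^{-\beta}u_\beta$ and $e^{-\beta}v_\beta$ tend to the null vector $k=(u+v)/2$, so (iii) follows. Finally, by (\ref{small}), (iii) says that $(G_{\mu\nu}-8\pi G_NT_{\mu\nu})k^\mu k^\nu=0$ for every null $k$. As in \cite{J95}, this tensor is then a multiple of the metric, and conservation makes the multiple constant. This is (i).

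Under the dominant energy condition $T(u,v)\le T(u,u)$, so (iii) describes the saturation of a true bound, $c\le\varsigma\rho$. Postulating another positive constant in (iii) would only rescale Newton's constant in (i). The derivation uses no modular Hamiltonian and needs no extra assumption for non-conformal matter.

\subsection{Friedmann equations}

Consider an FLRW universe with scale factor $A$, Hubble rate $\mathcal H=\dot A/A$, spatial curvature $\mathcal K$, and a fluid of density $\varrho$ and pressure $P$. Condition (iii) becomes the first of the equations
\be\label{fried}
\dot{\mathcal H}-\frac{\mathcal K}{A^2}=-\frac{8\pi G_N}{n}(\varrho+P),\qquad
\mathcal H^2+\frac{\mathcal K}{A^2}=\frac{16\pi G_N}{nd}\varrho+\lambda .
\ee
The second follows by integration, using $\dot\varrho=-d\,\mathcal H(\varrho+P)$. The integration constant is $\lambda=2\Lambda/nd$.

\section{The energy bound from the Einstein equation}

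In a large region the last term of (\ref{offshell}) is no longer small. It carries the contribution of gravitational waves and wormholes, and it has to be compared with an energy that includes the gravitational field.

Let $\Lambda=-nd/2\ell^2$ and $L=\ell$. We set $\ell=1$ except in final formulas. Let $\Sigma$ be connected and spin, and let it consist of a compact set and finitely many ends. Near each end we assume the standard asymptotics
\begin{align}
g&=\frac1{z^2}\Big[dz^2-\big(1+\tfrac{\kappa z^2}{4}\big)^2dt^2+\big(1-\tfrac{\kappa z^2}4\big)^2\sigma+\frac{16\pi G_N}{d}z^d\,\T+o(z^d)\Big],\label{FG}\\
t|_\Sigma&=t_0+\frac{z^{d+1}}{d+1}\,w(x)+o(z^{d+1}).\label{slice}
\end{align}
Here $\sigma$ is a unit round sphere ($\kappa=1$) or a flat torus ($\kappa=0$). The tensor $\T(t,x)$ is the traceless, vacuum-subtracted boundary stress tensor. The remainder in (\ref{FG}) has no $z$ components, and both remainders keep their order under two applications of $z\partial_z,\partial_t,\partial_x$. Equation (\ref{slice}) is the usual falloff of a maximal slice anchored at constant time, since the maximal graph equation has exponents $0$ and $d+1$.

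We advance $t_0$ on one end and define $\dot\C$ as the limit of the rate computed with a cutoff in $z$. Rates from several ends add. On the chosen end, the induced spin structure must be that of the Euclidean sphere if $\kappa=1$, which is automatic for $d\ge3$. It must be periodic if $\kappa=0$. Some such condition is necessary, because the AdS soliton has negative energy \cite{HM}.

The charges of this end are
\be
M=\oint_\sigma\T_{tt},\qquad J[Y]=-\oint_\sigma\T(\partial_t,Y),
\ee
with $Y$ a Killing vector of $\sigma$. For a sphere, choose the rotation planes that block-diagonalize the angular momentum and put $J=\sum_m|J[\partial_{\phi_m}]|$. For a torus, $J/\ell$ is the magnitude of the total momentum.

\begin{result}
If the Einstein equation holds and $\rho\ge|j|$ on $\Sigma$, then $M\ge J/\ell$ and
\be\label{main}
|\dot\C|\le\frac{8\pi}{d-1}\sqrt{M^2-J^2/\ell^2}\,.
\ee
\end{result}

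The inequality $M\ge J/\ell$ is the known AdS positive energy bound \cite{GHW}. Equation (\ref{main}) shows that its deficit controls the growth of complexity.

\subsection{An inequality on the edge}

Let $\Gamma_i$ be Clifford multiplication on the spinor bundle of $\Sigma$. On two copies of this bundle, let $\gamma_i={\rm diag}(\Gamma_i,-\Gamma_i)$ and let $\gamma_0$ exchange the copies. The $\gamma_i$ are anti-Hermitian with $\{\gamma_i,\gamma_j\}=-2\delta_{ij}$, and $\gamma_0$ is a Hermitian involution anticommuting with them.

By a spinor on $S$ we mean a section of one copy restricted to $S$. It carries the usual induced Clifford product $Y\cdot\varphi=\Gamma(\nu)\Gamma(Y)\varphi$ and the intrinsic Dirac operator $\mathcal D_S$.

For a real constant $a$ and a smooth real function $b$, define
\begin{align}
\mathcal M&=G_{\mu\nu}u^\mu u^\nu+\tfrac{nd}2(a^2+b^2)+(D_iK_{ij})\gamma_j\gamma_0+in(\partial_jb)\gamma_j,\label{M}\\
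\theta_\pm&=H\pm(p+na).
\end{align}
The parameter $a$ implements the shift $K\to K+ah$ of \cite{CT}. The parameter $b$ accounts for the part of the cosmological constant that the shift does not absorb.

\begin{lemma}
Let $\Sigma$ be compact, connected, maximal and spin. Suppose that $\mathcal M\ge0$ on $\Sigma$ and $\theta_+>0$ on all of $\partial\Sigma$. Then every smooth spinor $\varphi$ on a component $S$ of $\partial\Sigma$ satisfies
\be\label{edge}
\oint_S\frac{\big|2\mathcal D_S\varphi-\alpha\cdot\varphi+inb\,\varphi\big|^2-\theta_+\theta_-|\varphi|^2}{\theta_+}\ \ge\ 0 .
\ee
\end{lemma}

The proof is in Appendix A. It follows the spinorial treatment of boundaries in \cite{GHHP,DM,Raulot}.

If $b$ is constant and $a^2+b^2=1$, the Einstein equation cancels $\Lambda$ from (\ref{M}) and leaves
\be\label{DEC}
\mathcal M=8\pi G_N(\rho-j_i\gamma_i\gamma_0)\ge0,
\ee
because the eigenvalues of $j_i\gamma_i\gamma_0$ are $\pm|j|$. One slice thus obeys a one-parameter family of inequalities.

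\subsection{Derivation of the bound}

Take $|a|<1$ and $b=\sqrt{1-a^2}$. Cut off every end at a small value of $z$, and put $r=(1-\kappa z^2/4)/z$. Appendix B shows that the edge has metric $r^2(\sigma+O(z^d))$ and that
\be\label{exp}
\begin{aligned}
H&=n\sqrt{1+\kappa/r^2}-8\pi G_N\T_{tt}\,z^d+o(z^d), & p&=-nw\,z^d+o(z^d),\\
\alpha(Y/r)&=8\pi G_N\T(\partial_t,Y)\,z^d+o(z^d), & g(\partial_t,\nu)&=w\,z^{d-1}+o(z^{d-1}).
\end{aligned}
\ee
The edge moves with velocity $(1+o(1))\partial_t$ on the chosen end and $o(1)\partial_t$ on the others. Hence (\ref{first}) gives
\be\label{rate}
\dot\C=\frac1{G_N}\oint_\sigma w .
\ee
Also $\theta_+\to n(1+a)>0$ on every end, so the Lemma applies for small $z$.

We need a unit spinor $\varphi$ with $2\mathcal D_\sigma\varphi=n\kappa\,\varphi$, such that $Y_I=\langle\varphi,ie_I\cdot\varphi\rangle$ is a Killing vector with $J[Y]=J$. Here $e_I$ is an orthonormal frame of $\sigma$.

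On the sphere, restrict a constant unit spinor of $\mathbb R^d$. It obeys $\nabla^\sigma_I\varphi=-\frac12e_I\cdot\varphi$, which gives the required eigenvalue. Choose it to be a joint eigenvector of the commuting involutions $i\Gamma_{2m-1}\Gamma_{2m}$, whose eigenvalues $s_m=\pm1$ can be prescribed freely. Every other $i\Gamma_i\Gamma_j$ with $i<j$ anticommutes with one of these and so has zero expectation value. Thus $Y=\sum_ms_m\partial_{\phi_m}$, and suitable signs give $J[Y]=J$.

On the torus, take a parallel spinor with $ie\cdot\varphi=\varphi$, where $e$ is a unit vector along the total momentum. Then $Y=e$.

We carry $\varphi$ to the actual edge by relating orthonormal frames through the symmetric square root of the ratio of the two metrics. They differ at relative order $z^d$ in $C^1$, so $2\mathcal D_S\varphi=(n\kappa/r)\varphi+O(z^{d+1})$. Using $\re\langle\varphi,\alpha\cdot\varphi\rangle=0$ and $\kappa^2=\kappa$, the numerator of (\ref{edge}) is
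\begin{align}
&\frac{n^2\kappa}{r^2}+n^2b^2+2nb\,\alpha(Y/r)-H^2+(p+na)^2+o(z^d)\nonumber\\
&\qquad=2nz^d\big[8\pi G_N\T_{tt}-na\,w+8\pi G_Nb\,\T(\partial_t,Y)\big]+o(z^d).
\end{align}
The background terms cancel because $a^2+b^2=1$. The cross term $2nap$ supplies $w$, which by (\ref{rate}) is the density of complexity growth.

The denominator of (\ref{edge}) tends to a positive constant, and the area element is $z^{-n}(1+o(1))$ times that of $\sigma$. Dividing (\ref{edge}) by $z$ and letting $z\to0$, we arrive at
\be\label{family}
M\ \ge\ a\,\frac{d-1}{8\pi}\,\dot\C+b\,J .
\ee
The supremum of the right side over $a$ is $[(n\dot\C/8\pi)^2+J^2]^{1/2}$. This proves Result 2.

\subsection{Saturation}

For a two-sided black hole with blackening factor $F(r)$, the late-time rate is $\dot V=\Omega\max_r r^n\sqrt{-F}$, where $\Omega$ is the volume of $\sigma$ \cite{SS,Carmi}.

For the planar black hole, $F=r^2-\mu/r^{d-2}$ and $M=n\Omega\mu/16\pi G_N$. The maximum is $\mu/2$, so $\dot\C\to8\pi M/(d-1)$. Spherical black holes approach the same ratio at large mass. The constant in (\ref{main}) is therefore optimal in every dimension.

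For the rotating BTZ black hole, $F=(r^2-r_+^2)(r^2-r_-^2)/r^2$. The angular shift drops out of the volume of an axisymmetric slice, so the same formula gives $\dot\C\to\pi(r_+^2-r_-^2)/G_N$. With $\kappa=0$ the charges are $M=(r_+^2+r_-^2)/8G_N$ and $J=r_+r_-/4G_N$, and the limit equals $8\pi\sqrt{M^2-J^2}$. For $d=2$ the bound is thus optimal at every $J<M$.

\subsection{Scalars with negative mass squared}

Many holographic models contain scalars that violate the dominant energy condition. The superpotential method of \cite{BT} can be adapted to them. Add to the matter above a field $\Phi=o(z^{d/2})$ with
\be
8\pi G_N\mathcal L=-\tfrac12(\partial\Phi)^2-U(\Phi),\qquad U\ge\tfrac12m^2\Phi^2,\qquad -\tfrac{d^2}4<m^2<0 .
\ee
Let $\Delta=d/2+\sqrt{d^2/4+m^2}$ and $|m|=\sqrt{-m^2}$. We choose
\be
b_0=\frac{2|m|}d,\qquad b=b_0\Big(1+\frac{d\,\Phi^2}{4n}\Big),\qquad a=\pm\sqrt{1-b_0^2}=\pm\frac{2\Delta-d}{d}.
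\ee
Then $n\,\partial_jb=|m|\Phi\,\partial_j\Phi$ and $\frac{nd}2(a^2+b^2-1)\ge|m|^2\Phi^2$. With $\Pi=u^\mu\partial_\mu\Phi$, it follows that
\be
\mathcal M\ \ge\ \tfrac12\big(\Pi^2+|D\Phi|^2+|m|^2\Phi^2\big)+\partial_j\Phi\,\big(\Pi\,\gamma_j\gamma_0+i|m|\Phi\,\gamma_j\big).
\ee
The two matrix terms anticommute, so their sum has norm $|D\Phi|(\Pi^2+|m|^2\Phi^2)^{1/2}$. Hence $\mathcal M\ge0$. On the edge $b=b_0+o(z^d)$, so (\ref{family}) holds with $b=b_0$. In particular,
\be\label{tachyon}
|\dot\C|\le\frac{d}{2\Delta-d}\,\frac{8\pi M}{d-1}.
\ee
A bound linear in the energy survives for all masses strictly above the Breitenlohner--Freedman value.

\subsection{Regions of finite size}

Let $d\ge3$, and let $\Sigma$ be compact, connected, maximal and spin, with $\rho\ge|j|$. Suppose that its edge is a round sphere of radius $l$, on which $H>|p|$ are constants and $\alpha=0$. The interior need have no symmetry. The enclosed Misner--Sharp energy is
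\be\label{MS}
M(l)=\frac{\Omega\,l^d}{16\pi G_Nn}\Big(\frac{n^2}{l^2}-n^2\lambda-H^2+p^2\Big),
\ee
with $\lambda=-1/\ell^2$ here. The clock (\ref{clock}) with $f=1$ gives $\dot V=-\Omega l^dp/n$.

Apply the Lemma with $a=1/\ell$, $b=0$ and the sphere spinor used above, once for each time orientation. It gives $n^2/l^2\ge H^2-(n/\ell\pm p)^2$. The bracket in (\ref{MS}) is therefore at least $2n|p|/\ell$, and
\be\label{finite}
|\dot\C|\le\frac{8\pi M(l)}{d-1}
\ee
holds at every radius, with no expansion in $l$.

\section{Cosmological balls and accelerated expansion}

For $\Lambda>0$ the condition $a^2+b^2=-\lambda$ has no real solution. Cosmological balls are spherically symmetric, however, and can be treated directly. The key inequality (\ref{optical}) below extends the bound of Malec and \'O Murchadha on optical scalars \cite{MO} to any $\Lambda$ and any $d\ge3$.

\begin{result}
Let $d\ge3$, and let the Einstein equation hold with any value of $\lambda=2\Lambda/nd$. Let $\Sigma$ be a spherically symmetric maximal ball with $\rho\ge|j|$, whose areal radius obeys $\lambda r^2<1$ throughout. If $H\ge0$ at the edge $r=l$, then (\ref{finite}) holds with $L=l/\sqrt{1-\lambda l^2}$.
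\end{result}

This length reduces to the radius of the ball for $\Lambda=0$, and to $\ell$ for a large ball in AdS.

Write $h=ds^2+r(s)^2d\Omega^2$, and put $y=r'=rH/n$ and $q=rp/n$. With $j$ now the outward radial momentum density, (\ref{GC}) becomes
\be\label{ode}
\begin{aligned}
ry'&=\tfrac{n-1}2(1-y^2)-\tfrac d2(q^2+\lambda r^2)-\tfrac{8\pi G_N}{n}r^2\rho,\\
rq'&=-nyq+\tfrac{8\pi G_N}{n}r^2j .
\end{aligned}
\ee
Let $\omega=\sqrt{1-\lambda r^2}$ and $\delta_\pm=y\pm q-\omega$. Using $r\omega'=(\omega-1/\omega)y$, we find
\be\label{delta}
r\delta_\pm'=-\Big(d\,\omega+\frac d2\delta_\pm-y\Big)\delta_\pm+\frac{\delta_++\delta_-}{2\omega}-\frac{8\pi G_N}nr^2(\rho\mp j).
\ee
The Lipschitz function $\delta=\max(\delta_+,\delta_-)$ therefore obeys $r\delta'\le-B\delta$ almost everywhere, where $B=d\,\omega+\frac d2\delta-y-1/\omega$. At the centre $\delta=0$ and $B=d-2>0$. Near the centre $\delta$ decreases wherever it is positive, so it cannot become positive. Gr\"onwall's inequality extends this to the edge, and
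\be\label{optical}
y+|q|\le\omega .
\ee
At the edge $y\ge0$, so $y^2\le(\omega-|q|)^2$. By (\ref{MS}) this reads
\be
2\omega|q|\le\omega^2-y^2+q^2=\frac{16\pi G_NM(l)}{n\Omega\,l^{n-1}} .
\ee
Since $|\dot V|=\Omega l^n|q|$, Result 3 follows.

The constant is optimal at every radius. Take an empty interior and a thin shell with $j=-\rho$ just inside the edge. The source of $\delta_-$ in (\ref{delta}) vanishes, so (\ref{optical}) becomes an equality as the thickness goes to zero.

In an FLRW universe obeying the dominant energy condition, the hypotheses hold for any such maximal ball lying inside the apparent horizon. Indeed, $y>|q|$ there, and $\lambda r^2\le(\mathcal H^2+\mathcal K/A^2)r^2<1$ by (\ref{fried}). The energy is $M(l)=\varrho\,\Omega l^d/d$, with $\varrho$ evaluated at the edge. The energy bound thus holds all the way to the horizon, and the vacuum energy does not enter $M(l)$.

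The second equation in (\ref{ode}) integrates to the relation $\dot V=-(8\pi G_N/n)\int_\Sigma r\,j$ of \cite{BMS}. In de Sitter space $j=0$, so these balls have $\dot\C=0$ although the expansion accelerates. Growth of their volume complexity is therefore not needed for acceleration. This does not test the dark energy model of \cite{GW}, which rests on the complexity/action conjecture.

\section{Conclusion and discussion}

We have replaced the postulated proportionality between complexity growth and energy by two proved statements. Locally, the proportionality holds in the ultrarelativistic limit, where it is equivalent to the non-linear Einstein equation. Globally, the Einstein equation and the dominant energy condition give the sharp bound (\ref{main}). It covers gravitational radiation, mergers and wormholes with several boundaries. In particular, complexity is stationary when $M=J/\ell$.

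These are statements of classical geometry, and their reading as statements about quantum circuits depends on the CV conjecture. Result 2 assumes a spin maximal slice anchored at constant boundary time. We have not treated other boundary cuts or shown that the factor in (\ref{tachyon}) is optimal. It also remains open whether Result 3 holds without spherical symmetry in the interior.

\appendix
\section{Proof of the inequality on the edge}

Let $\gamma_{ij}=\gamma_i\gamma_j+\delta_{ij}$, and define
\be
\hat D_i=D_i+Z_i,\qquad Z_i=\tfrac12(K_{ij}+a\delta_{ij})\gamma_j\gamma_0-\tfrac{ib}2\gamma_i,\qquad \mathcal D=\gamma_i\hat D_i .
\ee
The Clifford relations and $\tr K=0$ give
\be
F_i\equiv\gamma_{ij}Z_j=\tfrac12(K_{ij}-na\delta_{ij})\gamma_j\gamma_0+\tfrac{inb}2\gamma_i,\qquad
Z_iF_i=\tfrac14\big[|K|^2-nd(a^2+b^2)\big].
\ee
Both $Z_i$ and $F_i$ are Hermitian. Consider the current $W_i=\re\langle\psi,\gamma_{ij}\hat D_j\psi\rangle$. The Lichnerowicz formula $\gamma_{ij}D_iD_j=R/4$ gives
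\be
D_iW_i=\langle D_i\psi,\gamma_{ij}D_j\psi\rangle+2\re\langle D_i\psi,F_i\psi\rangle+\langle\psi,(\tfrac14R+D_iF_i)\psi\rangle .
\ee
The first two terms equal $\langle\hat D_i\psi,\gamma_{ij}\hat D_j\psi\rangle-\langle\psi,Z_iF_i\psi\rangle$. With (\ref{GC}) we obtain
\be\label{witten}
D_iW_i=|\hat D\psi|^2-|\mathcal D\psi|^2+\tfrac12\langle\psi,\mathcal M\psi\rangle .
\ee

On the boundary, let $\chi=\gamma_\nu\gamma_0$ and split $\psi=\psi_++\psi_-$ with $\chi\psi_\pm=\pm\psi_\pm$. The intrinsic spin connection $\nabla^S_I=D_I-\frac12\gamma_\nu\gamma(D_I\nu)$ commutes with $\gamma_\nu$ and $\gamma_0$. It satisfies $\gamma_\nu\gamma_ID_I=\gamma_\nu\gamma_I\nabla^S_I-H/2$. Since $K(\nu,\nu)=-p$,
\be
W\cdot\nu=\re\langle\psi,\mathcal B\psi\rangle-\tfrac12\theta_+|\psi_+|^2-\tfrac12\theta_-|\psi_-|^2,
\ee
where
\be
\mathcal B=\gamma_\nu\gamma_I\nabla^S_I+\tfrac12\alpha_I\gamma_I\gamma_0+\tfrac{inb}2\gamma_\nu .
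\ee
The operator $\mathcal B$ is formally self-adjoint and anticommutes with $\chi$. If $\mathcal D\psi=0$, integrating (\ref{witten}) therefore gives
\be\label{int}
0\le\int_\Sigma|\hat D\psi|^2\le\oint_{\partial\Sigma}\Big(2\re\langle\psi_+,\mathcal B\psi_-\rangle-\tfrac12\theta_+|\psi_+|^2-\tfrac12\theta_-|\psi_-|^2\Big).
\ee

The Hermitian involution $\chi$ anticommutes with $\gamma_\nu$ and with each $\gamma_\nu\gamma_I$. For such an involution, $\psi_-=0$ is an elliptic self-adjoint boundary condition for $\gamma_iD_i$ \cite{GHHP,BB}. The operator $\mathcal D$ differs from $\gamma_iD_i$ by terms of order zero. With this boundary condition it is therefore Fredholm of index zero, and smooth data give smooth solutions.

The kernel is trivial. If $\mathcal D\psi=0$ and $\psi_-=0$, then (\ref{int}) and $\theta_+>0$ force $\psi_+=0$ on the boundary and $\hat D\psi=0$ on $\Sigma$. As $\Sigma$ is connected, $\psi=0$.

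We can thus solve $\mathcal D\psi=0$ with $\psi_-=\varphi$ prescribed on $S$ and $\psi_-=0$ on the other components. Those components contribute non-positively to (\ref{int}). On $S$ we complete the square,
\be
2\re\langle\psi_+,\mathcal B\varphi\rangle-\tfrac12\theta_+|\psi_+|^2\le\frac{2|\mathcal B\varphi|^2}{\theta_+},
\ee
and find $\oint_S(|2\mathcal B\varphi|^2-\theta_+\theta_-|\varphi|^2)/\theta_+\ge0$.

The relation $\chi\varphi=-\varphi$ means $\gamma_0\varphi=\gamma_\nu\varphi$, so
\be
2\mathcal B\varphi=\gamma_\nu\big(2\gamma_I\nabla^S_I-\alpha_I\gamma_I+inb\big)\varphi .
\ee
Finally, the $\nabla^S$-parallel unitary map $(1+\gamma_\nu)/\sqrt2$ conjugates $\chi$ to $-\gamma_0$ and $\gamma_I$ to $\gamma_\nu\gamma_I$. It identifies the bundle $\chi=-1$ with the diagonal copy $\gamma_0=1$, on which $\gamma_\nu\gamma_I$ acts as $\Gamma(\nu)\Gamma_I$. Under this map $\gamma_I\nabla^S_I$ becomes $\mathcal D_S$, and we obtain (\ref{edge}).

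\section{Geometry of the cutoff surface}

Write (\ref{FG}) as $g=z^{-2}(dz^2+g_z)$, and let $S$ be the intersection of $\Sigma$ with a wall of constant $z$. By (\ref{slice}), the tangential derivatives of $t$ on $S$ are $O(z^{d+1})$. The induced metric is therefore $r^2(\sigma+O(z^d))$.

Let $\bar\nu=-z\partial_z$, and let $\bar u$ be the future unit normal to $S$ within the wall. Then
\be
\bar u=z\big[(1+\kappa z^2/4)^{-1}\partial_t+O(z^d)\big].
\ee
The wall has second fundamental form $z^{-2}(g_z-\frac z2\partial_zg_z)$. We take its trace over $S$ and its mixed component, and use $\tr_\sigma\T=\T_{tt}$. This gives
\begin{align}
\tr_S\nabla\bar\nu&=n\,\frac{1+\kappa z^2/4}{1-\kappa z^2/4}-8\pi G_N\T_{tt}\,z^d+o(z^d),\\
g(\nabla_{Y/r}\bar\nu,\bar u)&=-8\pi G_N\T(\partial_t,Y)\,z^d+o(z^d).
\end{align}
The leading term of the trace equals $n\sqrt{1+\kappa/r^2}$. Up to $O(z^d)$, the metric $g_z$ is static and $S$ is a constant-time surface. The mean curvature of $S$ in $g_z$ is thus $O(z^d)$, and $\tr_S\nabla\bar u=O(z^{d+1})$.

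The frame adapted to $\Sigma$ differs from $(\bar u,\bar\nu)$ by a boost,
\be
\nu=\bar\nu\cosh\eta+\bar u\sinh\eta,\qquad u=\bar u\cosh\eta+\bar\nu\sinh\eta .
\ee
The vector $\bar\nu-z(\partial_zt)\partial_t$ is tangent to $\Sigma$, so its part normal to $S$ is parallel to $\nu$. Hence $\eta=-wz^d+o(z^d)$, and derivatives of $\eta$ along unit tangents of $S$ are $O(z^{d+1})$. We substitute these expansions in
\be
\begin{aligned}
H&=\cosh\eta\,\tr_S\nabla\bar\nu+\sinh\eta\,\tr_S\nabla\bar u, &\qquad \alpha&=-g(\nabla\bar\nu,\bar u)+d\eta,\\
p&=\cosh\eta\,\tr_S\nabla\bar u+\sinh\eta\,\tr_S\nabla\bar\nu, & g(\partial_t,\nu)&=g(\partial_t,\bar u)\sinh\eta,
\end{aligned}
\ee
and obtain (\ref{exp}).

\end{document}
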